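\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}

\newcommand{\R}{\mathbb R}
\newcommand{\Le}{\mathcal L_\varepsilon}
\newcommand{\X}{\mathfrak X}
\newcommand{\N}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\os}{\omega_{\mathrm{sink}}}

\title{Principal Eigenvalues for Transport--Nonlocal Operators along Generic Flows: Sinks and Dominated Splittings}
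\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the transport--nonlocal operator $V+a+\varepsilon\mathcal K$ on a compact manifold has a principal eigenvalue for every $\varepsilon>0$, for a $C^1$-generic vector field $V$ and a generic continuous potential $a$. This happens exactly when the maximal invariant average of $a$ is approached by averages over sinks. For a generic divergence-free field in dimension at least three, it happens exactly when the flow has no dominated splitting. In dimension three this means that the flow is not Anosov. In the opposite cases, nonexistence at weak coupling is stable under perturbation of $a$, and the spectral bound exceeds the growth rate of the total population. Both results rest on a criterion, valid for every flow, that compares the maximal invariant average with a volume pressure.
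\end{abstract}

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$, whose volume $m$ has total mass one. A $C^1$ vector field $V$ with flow $\Phi_t$, a potential $a\in C(M)$ and a coupling $\varepsilon>0$ define the operator
\[
\Le u=Vu+au+\varepsilon\mathcal Ku,\qquad
\mathcal Ku(x)=\int_MK(x,y)u(y)\dd m(y).
\]
It acts on $C(M)$, with the domain of the generator of the flow. We fix a kernel with the following property.
\begin{description}
\item[(K)] $K$ is continuous, nonnegative, and positive on the diagonal of $M\times M$.
\end{description}

\begin{definition}
The operator $\Le$ has a principal eigenvalue if its spectral bound $s(\Le)$ is an eigenvalue with a continuous, strictly positive eigenfunction.
\end{definition}

\paragraph{Background and motivation.}
Principal eigenvalues give growth rates, persistence thresholds and spreading speeds in population models. For nonlocal dispersal they need not exist, even when $V=0$ \cite{Cov,SZ}. Without transport, an arbitrarily small change of the potential restores them. This underlies the approximation method used in \cite{SZ,RS,WZ}.

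With transport, Coville and Hamel \cite{CH} treated one-dimensional drifts of constant sign. Ducrot, Griette and Liang \cite{DGL} analyzed drifts on the circle that change sign. See also \cite{TZ,Vo}. On general compact manifolds, Liang, Zhang and Zhang \cite{LZZ} identified the spectral threshold
\begin{equation}\label{omega}
\omega(a)=\max_{\mu\text{ invariant}}\mu(a)=\inf_{t>0}\frac1t\max_MS_ta,
\qquad S_ta(x)=\int_0^ta(\Phi_sx)\dd s,
\end{equation}
where $\mu(a)=\int a\dd\mu$ and invariant measures are probability measures. They showed that there is a critical coupling $\varepsilon_c(a)\in[0,\infty)$ such that a principal eigenvalue exists exactly for $\varepsilon>\varepsilon_c(a)$. They also gave sufficient conditions for $\varepsilon_c=0$ when the flow is uniquely ergodic or comes from a compact abelian group. A generic flow belongs to neither class. Our aim is to decide whether $\varepsilon_c=0$ for a generic flow.

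\paragraph{Main results.}
Let $\X$ be the space of $C^1$ vector fields and $\X_m$ the subspace of divergence-free ones, both with the $C^1$ topology. A property is \emph{generic} if it holds on a countable intersection of dense open sets. Potentials carry the uniform norm. The generic sets below do not depend on $K$.

Define the \emph{volume pressure} by
\[
p(a)=\limsup_{t\to\infty}\frac1t\log Z_t(a),\qquad Z_t(a)=\int_Me^{S_ta}\dd m .
\]
Then $p\le\omega$, and both functions are $1$-Lipschitz on $C(M)$.

\begin{mainthm}[Arbitrary flows]\label{A}
Let $V\in\X$. For $a\in C(M)$ the following are equivalent:
\begin{enumerate}
\item $p(a)=\omega(a)$;
\item for every $\varepsilon>0$, $a$ is a uniform limit of smooth potentials for which $\Le$ has a principal eigenvalue;
\item for every $\varepsilon>0$, $\displaystyle\limsup_{t\to\infty}\frac1t\log\int_Me^{t\Le}\mathbf 1\dd m=s(\Le)$.
\end{enumerate}
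If they fail, then $\varepsilon_c$ has a positive lower bound on a neighborhood of $a$. For generic $a$ they are also equivalent to $\varepsilon_c(a)=0$.
\end{mainthm}

A \emph{critical element} $\beta$ is a zero or a periodic orbit of $V$, and $\mu_\beta$ denotes its invariant measure. A \emph{sink} is a hyperbolic attracting critical element. Put
\[
\os(a)=\sup\{\mu_\beta(a):\beta\text{ is a sink}\},\qquad\sup\emptyset=-\infty .
\]

\begin{mainthm}[Generic flows]\label{B}
For generic $V\in\X$ the following hold.
\begin{enumerate}
\item If $\os(a)=\omega(a)$, then $p(a)=\omega(a)$.
\item The potentials with $p(a)<\omega(a)$ form a dense open subset of the open set $\{\os<\omega\}$.
\end{enumerate}
Consequently, for generic $a\in C(M)$,
\[
\Le\text{ has a principal eigenvalue for every }\varepsilon>0
\quad\Longleftrightarrow\quad\os(a)=\omega(a).
\]
\end{mainthm}

No hyperbolicity is assumed. The flow may have infinitely many sinks, homoclinic tangencies, or zeros accumulated by periodic orbits as in the Lorenz attractor.

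Incompressible flows have no sinks, and for them the answer is different. Away from the zeros, let $\psi_t$ be the \emph{linear Poincar\'e flow}, that is, the action of $D\Phi_t$ on the normal bundle $\N=V^\perp\cong TM/\R V$. An invariant splitting $\N=E\oplus F$ with constant dimensions is \emph{dominated} if, for some $\tau>0$ and all $x$,
\begin{equation}\label{dom}
\|\psi_\tau|_{E_x}\|\,\|\psi_{-\tau}|_{F_{\Phi_\tau x}}\|\le\tfrac12 .
\end{equation}
We call $V$ \emph{dominated} if such a splitting, with $E\ne0$ and $F\ne0$, exists over the whole set $\{V\ne0\}$.

\begin{mainthm}[Generic incompressible flows]\label{C}
Let $n\ge3$. For generic $V\in\X_m$ the following alternative holds.
\begin{enumerate}
\item If $V$ is dominated, then $V$ has no zeros, and $p(a)<\omega(a)$ for a dense open set of potentials. For these potentials there is no principal eigenvalue at small $\varepsilon$.
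\item If $V$ is not dominated, then $p(a)=\omega(a)$ for every $a\in C(M)$. For generic $a$ there is a principal eigenvalue for every $\varepsilon>0$.
\end{enumerate}
\end{mainthm}

\begin{remark}
The volume pressure is familiar from large deviations and random perturbations \cite{Kif,You}. On the circle it is the number $\lambda_1^{ext}$ of \cite{DGL}. Our escape estimate adapts the volume bounds of \cite{BR,You,CCE} to flows with zeros. The alternative between domination and sinks goes back to \cite{Man,BDP,BGV}, and Theorem~\ref{C} has the form of the dichotomy of Bochi and Viana \cite{BV} for Lyapunov exponents. The treatment of zeros builds on ideas of Li, Gan and Wen \cite{LGW} and of Vivier \cite{Viv}. Truncation of time averages is a standard device in ergodic optimization; see \cite{Jen}.
\end{remark}

\paragraph{Applications and spectral effects.}
Theorem~\ref{A} says exactly when the approximation method survives transport, and Theorems~\ref{B} and~\ref{C} show that it often fails. Topology alone can decide the matter. On $S^3$, on $\mathbb T^3$, and on every manifold with $n\ge3$ and nonzero Euler characteristic, a generic incompressible flow satisfies Theorem~\ref{C}(ii). Near the geodesic flow of a negatively curved manifold, the opposite alternative holds.

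\paragraph{Organization of the paper.}
Section~\ref{s2} proves Theorem~\ref{A}. Section~\ref{s3} estimates the volume of the orbits that stay near a critical element for most of the time. Section~\ref{s4} collects perturbation results, and Section~\ref{s5} deals with zeros. Theorems~\ref{B} and~\ref{C} are proved in Section~\ref{s6}. Section~\ref{s7} contains the applications.

\section{Volume pressure and the critical coupling}\label{s2}

For $\lambda>\omega(a)$ let $R_\lambda=(\lambda-V-a)^{-1}$, and set
\[
I(a)=\int_0^\infty e^{-\omega(a)t}Z_t(a)\dd t=\sup_{\lambda>\omega(a)}\int_MR_\lambda\mathbf1\dd m\in(0,\infty].
\]
We use the following facts from \cite{LZZ}. For $\varepsilon\le\varepsilon_c(a)$ one has $s(\Le)=\omega(a)$, and for larger $\varepsilon$ one has $s(\Le)>\omega(a)$. Moreover,
\begin{equation}\label{ec}
\frac1{\|K\|_\infty I(a)}\le\varepsilon_c(a)\le C\,I(a)^{-\vartheta},
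\end{equation}
where $C,\vartheta>0$ depend only on $V$, $K$ and a bound for $\|a\|_\infty$. These statements are Theorem~2.8, Corollary~2.10, Remark~2.11 and the estimate in the proof of Proposition~2.5 of that paper, with the explicit constant of its Lemma~2.2.

Write $a_T=S_Ta/T$. The functions $a$ and $a_T$ have the same invariant averages, and $S_ta-S_ta_T$ is bounded uniformly in $t$ and $x$. Also, $\max a_T\to\omega(a)$ as $T\to\infty$.

\begin{lemma}\label{unb}
If $p(a)=\omega(a)$, then $I$ is unbounded on every neighborhood of $a$.
\end{lemma}

\begin{proof}
Suppose that $I(a+b)\le C$ whenever $\|b\|_\infty\le\eta$. The function $t\mapsto\log Z_t(a+b)-t\omega(a+b)$ is uniformly Lipschitz. Hence
\begin{equation}\label{Zb}
Z_t(a+b)\le C'e^{t\omega(a+b)}\qquad(t\ge0,\ \|b\|_\infty\le\eta).
\end{equation}

We first find an absolutely continuous invariant measure that is almost maximizing. Let $t\to\infty$ along a sequence with $t^{-1}\log Z_t(a)\to\omega(a)$. Define probability measures $\nu_t\ll m$ by
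\[
\nu_t(b)=\frac1{tZ_t(a)}\int_M(S_tb)\,e^{S_ta}\dd m .
\]
Jensen's inequality gives $\log Z_t(a+b)\ge\log Z_t(a)+t\nu_t(b)$. By \eqref{Zb} and \eqref{omega},
\[
\sup_{\|b\|_\infty\le\eta}\ \min_{\mu\text{ invariant}}\bigl[\nu_t(b)-\mu(b)+\omega(a)-\mu(a)\bigr]\le o(1).
\]
The minimax theorem yields invariant measures $\mu_t$ with
\[
\eta\|\nu_t-\mu_t\|_{TV}+\omega(a)-\mu_t(a)\le o(1).
\]
Thus the singular part of $\mu_t$ has mass $o(1)$. The absolutely continuous part is invariant, because the flow preserves $m$-null sets. Normalizing it, we obtain an invariant $\mu\ll m$ with $\mu(a)>c:=\omega(a)-\eta/2$. After conditioning $\mu$ on an invariant set, we may assume that $\lim_Ta_T>c$ $\mu$-almost everywhere.

Now put $a^T=a-(a_T-c)^+$. For large $T$ we have $\|a^T-a\|_\infty\le\eta$. The function $a^T$ has the same invariant averages as $\min(a_T,c)$, so $\omega(a^T)\le c$ and $\mu(a^T)\to c$. Let $\lambda=c+1/T$ and $w_T=(\lambda-V-a^T)^{-1}\mathbf1>0$. Dividing the equation for $w_T$ by $w_T$ and integrating against $\mu$ gives
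\[
\mu(1/w_T)=\lambda-\mu(a^T)\longrightarrow0 .
\]
Therefore $w_T\to\infty$ in $\mu$-probability. Since $\mu\ll m$, it follows that $I(a^T)\ge\int w_T\dd m\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $y(t)=\int e^{t\Le}\mathbf1\dd m$. Duhamel's formula gives
\begin{equation}\label{duh}
Z_t(a)\le y(t)\le Z_t(a)+\varepsilon\|K\|_\infty\int_0^tZ_{t-s}(a)\,y(s)\dd s .
\end{equation}

Suppose that $p(a)<\lambda<\omega(a)$, so that $Z_t(a)\le Ce^{\lambda t}$. Then $I$ is bounded near $a$. By \eqref{ec}, $\varepsilon_c$ has a positive lower bound near $a$, and (ii) fails. By \eqref{duh} and Gronwall's lemma, $y$ grows at a rate at most $\lambda+C\varepsilon\|K\|_\infty$. For small $\varepsilon$ this is less than $\omega(a)\le s(\Le)$, so (iii) fails.

Suppose that $p(a)=\omega(a)$. By Fatou's lemma the sets $\{I>j\}$ are open, and by Lemma~\ref{unb} their closures contain $a$. With \eqref{ec} this proves (ii). If $\varepsilon>\varepsilon_c(a)$, then (iii) follows by comparison with the eigenfunction. Otherwise $s(\Le)=p(a)$, and \eqref{duh} gives the lower bound in (iii). The upper bound follows by comparison with the strictly positive supersolutions $(\lambda-\Le)^{-1}\mathbf1$ for $\lambda>s(\Le)$.

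Finally, each $\{I>j\}$ is dense in the interior of the closed set $\{p=\omega\}$. So $I=\infty$, and hence $\varepsilon_c=0$, generically in that interior. The boundary of a closed set is nowhere dense, and the last assertion follows.
\end{proof}

\section{Attracting and escaping orbits}\label{s3}

The \emph{exponents} of a periodic orbit are the logarithms of the moduli of its multipliers, divided by the period. The exponents of a zero are the real parts of the eigenvalues of $DV$.

\begin{lemma}\label{neutral}
If a critical element $\beta$ has no positive exponent, then $p(a)\ge\mu_\beta(a)$ for every $a$.
\end{lemma}

\begin{proof}
Fix $x\in\beta$ and $\eta>0$. There is $\tau>0$ such that $\Phi_\tau$ fixes $x$ and is $e^{\eta\tau}$-Lipschitz near $x$. For small $\delta$, the first $N$ iterates of the ball $B(x,\delta e^{-\eta N\tau})$ stay in $B(x,\delta)$. On that ball, $S_{N\tau}a\ge N\tau(\mu_\beta(a)-\eta)$. Hence $p(a)\ge\mu_\beta(a)-(n+1)\eta$.
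\end{proof}

Put $d_\beta=\min\{1,\operatorname{dist}(\cdot,\beta)\}$. We call $\beta$ \emph{escaping} if there are $\theta,c>0$ such that
\[
m\{x:S_Td_\beta(x)\le\theta T\}\le e^{-cT}\qquad\text{for all large }T.
\]

\begin{lemma}\label{gap}
If $\beta$ is escaping and $\mu_\beta(a)>\omega(a)-\eta$, then there is $b$ with $\|b-a\|_\infty\le3\eta$ and $p(b)<\omega(b)$.
\end{lemma}

\begin{proof}
Let $c_0=\mu_\beta(a)$. Choose $T$ large, and a multiple of the period if $\beta$ is periodic. Then $a_T=c_0$ on $\beta$ and $a_T\le c_0+2\eta$ on $M$. Put $b=a-(a_T-c_0)^+-\eta d_\beta$. We have $\omega(b)\ge\mu_\beta(b)=c_0$ and $S_tb\le c_0t-\eta S_td_\beta+O(1)$. Hence $p(b)\le c_0-\min(c,\eta\theta)$.
\end{proof}

To handle orbits that pass near zeros, we extend $\psi_t$ to the unit sphere bundle $SM$, as in \cite{LGW}. For $e\in S_xM$ put $\N_e=e^\perp\cong T_xM/\R e$. The derivative $D\Phi_t$ induces a flow on $SM$, and above it a linear flow $\psi_t$ on $\N$. Over the vectors $e(x)=V(x)/|V(x)|$ this is the linear Poincar\'e flow. For an invariant set $\Gamma\subset M$, let $\widetilde\Gamma$ be the closure of $\{e(x):x\in\Gamma,\ V(x)\ne0\}$.

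From now on we also admit the trivial splitting $E=0$, $F=\N$. A dominated splitting is continuous, is determined by $\dim E$, and extends to the closure of its base. If in addition $F=F_1\oplus F_2$ is dominated, then so is $(E\oplus F_1)\oplus F_2$; see \cite[Appendix B]{BDV}. For a periodic orbit $\gamma$, let $\chi_F(\gamma)$ be the sum of its exponents in $F$.

A compact invariant set $\Lambda\subset SM$ \emph{confines the returns to} $\gamma$ if the following holds. For every neighborhood $U$ of $\Lambda$, every orbit segment whose two ends are close enough to $\gamma$ satisfies $e(x)\in U$ at all its points.

\begin{proposition}\label{escape}
Suppose that $\Lambda$ confines the returns to a periodic orbit $\gamma$ and has a dominated splitting $E\oplus F$ with $\chi_F(\gamma)>0$. Then $\gamma$ is escaping.
\end{proposition}

\begin{proof}
Choose a multiple $\tau$ of the period for which \eqref{dom} holds. Put $f=\Phi_\tau$, $\chi=\tau\chi_F(\gamma)$ and $\eta=\chi/8$. Extend $E$ and $F$ continuously to a neighborhood $U$ of $\Lambda$. When $e(x),e(fx)\in U$, let $J(x)$ be the absolute value of the determinant of the $F$--$F$ block of $\psi_\tau(x)$. For small $U$, the off-diagonal blocks are uniformly small and $J$ has a positive lower bound. On $\gamma$ we have $\log J=\chi$.

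\emph{Step 1: volume of a thin tube.}
We use two uniform facts about regular points $x$; see \cite[Section 2]{GY} and \cite[Propositions 2.2 and 3.1]{WW}. First, for some $r_0>0$, the map $v+tV(x)\mapsto\Phi_t(\exp_xv)$ is an embedding of
\[
\{v+tV(x):v\in\N_x,\ |v|\le r_0|V(x)|,\ |t|\le r_0\},
\]
whose derivative and inverse derivative are bounded by $3$. Let $\Pi_x$ be the projection of this flow box to $\N_x$. Second, the sectional map $P_x=\Pi_{fx}\circ f\circ\exp_x$ satisfies $DP_x(v)-\psi_\tau(x)\to0$ uniformly as $|v|/|V(x)|\to0$.

We may therefore fix $U$ and $r>0$ so that the following holds when $e(x),e(fx)\in U$. Every convex combination of the maps $DP_x(v)$, $|v|\le r|V(x)|$, sends nonzero vectors of the cone $\{|w_E|\le|w_F|\}$ to nonzero vectors of the corresponding cone. On each plane of dimension $\dim F$ in the cone, it multiplies the volume of the $F$-components by at least $e^{-\eta}J(x)$.

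On $\{V\ne0\}$, divide the Riemannian metric by $|V|^2$. All diameters in this proof refer to the new metric. For it $f$ is Lipschitz, and a small ball of radius $\delta$ about $x$ is uniformly comparable to a ball of radius $\delta|V(x)|$ in the old metric.

We claim that for small $\delta$ the following holds. If $\operatorname{diam}f^jX\le\delta$ and $e(f^jx)\in U$ for $0\le j\le N$, where $x\in X$, then
\begin{equation}\label{tube}
m(X)\le Ce^{\eta N}\prod_{j<N}J(f^jx)^{-1}.
\end{equation}
Let $D$ be the set of $v_0\in\N_x$ whose iterates $v_{j+1}=P_{f^jx}(v_j)$ satisfy $|v_j|\le r|V(f^jx)|$ for $j\le N$. Then $\Pi_xX\subset D$, so $m(X)\le C\operatorname{Leb}(D)$. Take two points of $D$ in a plane parallel to $F$. By the mean value formula, the differences of their iterates remain nonzero and in the cone. So on the intersection of $D$ with this plane, the map $v_0\mapsto(v_N)_F$ is injective. Its image is bounded and its Jacobian is at least $e^{-\eta N}\prod_{j<N}J(f^jx)$. The change of variables formula and Fubini's theorem give \eqref{tube}.

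\emph{Step 2: counting tubes.}
Cover $\gamma$ by $Q$ open balls of radius $\delta/4$, and choose an integer $L$ with $\log(2Q)\le\eta L$. Since $f$ is the identity on $\gamma$, there is a neighborhood $G$ of $\gamma$ that is a union of $Q$ sets whose iterates of order $0,\dots,L$ have diameter at most $\delta$. Shrink $G$ so that $\log J\ge\chi-\eta$ on $G$, and so that all segments with both ends in $G$ have their directions in $U$. Also, any set of diameter at most $\delta$ can be cut into a bounded number $Q_L$ of sets whose iterates of order $0,\dots,L$ have diameter at most $\delta$.

For $\kappa>0$, let $X_N$ be the set of $x\in G\cap f^{-N}G$ such that $f^jx\notin G$ for at most $\kappa N$ indices $j\le N$. Divide time into blocks of length $L$, and fix which blocks begin outside $G$. Now subdivide block by block, into $Q$ pieces if the block begins in $G$ and into $Q_L$ pieces otherwise. In this way $X_N$ is partitioned into at most $(2Q)^{N/L+1}Q_L^{\kappa N}$ sets to which \eqref{tube} applies. Along their orbits,
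\[
\sum_{j<N}\log J(f^jx)\ge(\chi-\eta)N-C\kappa N .
\]
For small $\kappa$ we obtain $m(X_N)\le Ce^{-(\chi-4\eta)N}=Ce^{-\chi N/2}$.

\emph{Step 3: conclusion.}
An orbit that starts outside $G$ stays at a definite distance from $\gamma$ for time $\tau$. So if $S_Td_\gamma(x)\le\theta T$, all but $C\theta T$ of the points $f^jx$, $0\le j\le T/\tau-1$, lie in $G$. Let $j_1$ and $j_1+N$ be the first and last indices for which they do. For small $\theta$ and large $T$,
\[
j_1\le C\theta T,\qquad N\ge T/(2\tau),\qquad f^{j_1}x\in X_N .
\]
Since $m(f^{-j_1}X_N)\le e^{Cj_1}m(X_N)$, summing over $j_1$ and $N$ proves the proposition when $\theta$ is small.
\end{proof}

Call a hyperbolic zero $\sigma$ \emph{isolated} if, for every neighborhood $U$ of $\sigma$, all orbit segments whose two ends are close enough to $\sigma$ lie in $U$.

\begin{lemma}\label{isol}
An isolated zero is a sink or is escaping.
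\end{lemma}

\begin{proof}
Suppose that the unstable space $E^u$ is nonzero. In a small ball $U$, a cone about $E^u$ is invariant and expanded. The points that stay in $U$ for time $t$ therefore meet each plane parallel to $E^u$ in a set of diameter $O(e^{-ct})$. Their volume is thus exponentially small. Conclude as in Step~3 above.
\end{proof}

\section{Perturbations and generic properties}\label{s4}

In Sections~\ref{s4}--\ref{s6} we assume $n\ge3$, unless stated otherwise. We work in $\X$ or in $\X_m$, and perturbations stay in the chosen space.

A critical element is \emph{elementary} if it is hyperbolic. In $\X_m$ with $n=3$, periodic orbits with nonreal multipliers are also called elementary. Elementary critical elements persist under perturbation.

The \emph{homoclinic class} $H(\gamma)$ of a hyperbolic periodic orbit is the closure of the union of $\gamma$ and its transverse homoclinic orbits. It contains a point whose forward and backward orbits are dense in it. A compact invariant set is \emph{Lyapunov stable} if forward orbits that start close enough to it stay in any prescribed neighborhood of it.

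We use the following published results.

\begin{description}[leftmargin=2.8em]
\item[(T1)] \emph{Kupka--Smale theorem} (\cite{PdM}; \cite{Rob} for $\X_m$). For generic $V$, all critical elements are elementary.

\item[(T2)] \emph{Ergodic closing lemma} (\cite{Man,Wen96}; \cite{Arn} for $\X_m$). Every ergodic measure of $V$ that is not carried by a zero is a weak-$*$ limit of measures on periodic orbits of fields $V_j\to V$.

\item[(T3)] \emph{Connecting lemma} (\cite{Hay,WX}, in both spaces). Let $z$ be a noncritical point of $V$ and $\mathcal U$ a neighborhood of $V$. There are $T,\varrho>1$ such that the following holds for all small $\delta$. Let $y^-$ and $y^+$ lie outside the tube $\Delta=\bigcup_{0\le t\le T}B(\Phi_tz,\delta)$. Suppose that the forward orbit of $y^-$ and the backward orbit of $y^+$ meet $B(z,\delta/\varrho)$. Then for some field in $\mathcal U$, equal to $V$ outside $\Delta$, the point $y^+$ is on the forward orbit of $y^-$. In $\X$, the same $T$, $\varrho$, $\mathcal U$ and range of $\delta$ serve for all fields close enough to $V$ in place of $V$ \cite{Wen02}; see also \cite{SGW}.

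\item[(T4)] For generic $V\in\X$ and every critical element $\beta$, the sets $\overline{W^u(\beta)}$ and $\overline{W^s(\beta)}$ are Lyapunov stable for $V$ and $-V$, respectively. If $\beta$ is periodic, their intersection is $H(\beta)$ \cite{CMP}. A generic $V\in\X_m$ is topologically transitive \cite{Bes}.

\item[(T5)] \emph{Equalization of multipliers} \cite{BGV}. Given $d,C,\eta$, there are $\ell,q_0$ with the following property. Let $(A_i)$ be a sequence of isomorphisms of $d$-dimensional Euclidean spaces, periodic of period $q\ge q_0$, with $\|A_i^{\pm1}\|\le C$. Then either it has a nontrivial invariant splitting satisfying \eqref{dom} in $\ell$ steps, or each $A_i$ can be changed by at most $\eta$ so that all eigenvalues of $A_q\cdots A_1$ have the same modulus.
\end{description}

We record the usual consequence of (T3).

\begin{description}[leftmargin=2.8em]
\item[(T3$'$)] Let $\beta,\beta'$ be hyperbolic critical elements, and let $W$ be $W^s(\beta')$ or a strong stable manifold of $\beta'$. Let $z\in\overline{W^u(\beta)}\cap\overline W$ be noncritical. Then there are fields arbitrarily close to $V$, equal to $V$ near $\beta\cup\beta'$, with an orbit in $W^u(\beta)\cap W$ that passes arbitrarily close to $z$.
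\end{description}

To see this, take $y^-$ and $y^+$ in local invariant manifolds so small that they miss the tube. The new orbit reaches the tube. As $\delta\to0$ with $T$ fixed, the new fields converge uniformly to $V$, so this orbit passes close to $z$.

The next two lemmas are standard in $\X$; the first is Franks' lemma. We include proofs that also cover $\X_m$ and are uniform near zeros.

\begin{lemma}\label{franks}
Divide a periodic orbit, or a compact arc of a noncritical orbit, at points $x_i$ into pieces of durations $\tau_i\in[1,2]$. Let $G_i$ be automorphisms of $\N_{x_i}$ with $\|G_i-\mathrm{id}\|\le\eta\le\frac12$. There is a field $W$ that vanishes on this orbit or arc, is supported arbitrarily close to it, and satisfies $\|W\|_{C^1}\le C\eta$, such that the linear Poincar\'e flow of $V+W$ along the $i$-th piece is $\psi_{\tau_i}G_i$. The constant $C$ depends only on $M$ and a bound for $\|V\|_{C^1}$. If $\det G_i=1$ for all $i$, then $W$ can be taken divergence-free.
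\end{lemma}

\begin{proof}
On the $i$-th piece put $B(t)=\phi(t)\psi_t(\log G_i)\psi_t^{-1}$, where $\phi$ is a fixed bump function on $(0,1)$ with integral one. Adding $B$ to the generator of $\psi_t$ replaces $\psi_{\tau_i}$ by $\psi_{\tau_i}G_i$. The family $B$ is $C^1$, satisfies $\|B\|\le C\eta$, and is traceless if $\det G_i=1$. Using a partition of unity of multiplicity two along the orbit, it suffices to realize a part of $B$ supported on a short arc.

In suitable normal coordinates $(s,y)\in\R\times\R^{n-1}$, the arc is a $C^2$ graph $y=g(s)$ with $|g'|\le1$. Write $m=h(s,y)\dd s\dd y$, and identify $\N$ with $\R^{n-1}$ through $(\dot s,\dot y)\mapsto\dot y-g'\dot s$. Choose a smooth compactly supported field $w_B$ on $\R^{n-1}$ that is linear in $B$ and equals $By$ near $0$. For traceless $B$ take it divergence-free, by writing $By$ as the divergence of a quadratic skew tensor and cutting off that tensor. Set
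\[
W(s,y)=\frac{h(s,g(s))}{h(s,y)}\Bigl(0,\ r\,w_{B(s)}\bigl((y-g(s))/r\bigr)\Bigr).
\]
This field vanishes on the arc, its derivative induces $B$ on $\N$, and its $C^1$ norm is at most $C\eta+O(r)$. It is divergence-free when $B$ is traceless. For small $r$, the supports coming from disjoint arcs are disjoint.
\end{proof}

\begin{lemma}\label{steer}
Let $B$ be a small flow box around an arc of an orbit of $V$, and let $V_j\to V$. Let $y_j^-$ and $y_j^+$ be points of the entry and exit faces that converge to the ends of the arc. Then there are $V_j'\to V$, with $V_j'-V_j$ divergence-free and supported in $B$, such that for large $j$ an orbit of $V'_j$ crosses $B$ from $y_j^-$ to $y_j^+$.
\end{lemma}

\begin{proof}
In the coordinates above, let $W_i=h^{-1}(0,\phi(s)w_i(y-g(s)))$. Here the $w_i$ are divergence-free, have small support, and form a basis of $\R^{n-1}$ at $0$. If the bump function $\phi$ has small support, the exit point of the arc under $V+\sum c_iW_i$ has invertible derivative in $c$ at $c=0$. Apply the implicit function theorem, with the field and the entry point as parameters.
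\end{proof}

Let $\mathcal P(V)$ be the weak-$*$ closure of the set of measures on elementary periodic orbits. Let $\mathcal S(V)$ be the closure of the set of measures on sinks.

\begin{proposition}\label{gen}
A generic $V$ in $\X$ or in $\X_m$ satisfies \textup{(T1)}, \textup{(T4)} and the following.
\begin{description}[leftmargin=2.8em]
\item[(R1)] The compact sets $\mathcal P$, $\mathcal S$ and $\widetilde{H(\gamma)}$, for the continuation of any hyperbolic periodic orbit $\gamma$, depend continuously on the field at $V$.
\item[(R2)] If $\sigma$ is a zero and $\gamma\subset\overline{W^u(\sigma)}$ is a hyperbolic periodic orbit, then the same inclusion holds for the continuations on a dense subset of a neighborhood of $V$. The same is true for $W^s(\sigma)$.
\item[(R3)] In $\X_m$, the stable and unstable manifolds of every hyperbolic critical element are dense, and $H(\gamma)=M$ for every hyperbolic periodic orbit $\gamma$.
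\item[(R4)] Every ergodic measure belongs to $\mathcal P(V)$, except possibly, in $\X$, the Dirac masses at isolated zeros.
\end{description}
\end{proposition}

\begin{proof}
Countably many local continuations account for all hyperbolic critical elements of all fields. The sets in (R1) and the closures of the invariant manifolds depend lower semicontinuously on the field. By Baire's theorem they are all continuous at a generic field, which gives (R1). For (R2), let $\mathcal A$ be the set of fields for which a given inclusion holds, and discard the nowhere dense boundary of $\overline{\mathcal A}$.

For (R3), take a point $x$ whose forward and backward orbits are dense. A hyperbolic critical element $\beta$ is a saddle, because volume is preserved. Apply (T3) with $z\in W^u(\beta)\setminus\beta$, $y^-=\Phi_{-1}z$ and $y^+=x$. This puts $x$ in $W^u(\beta)$ for arbitrarily small perturbations. By continuity $x\in\overline{W^u(\beta)}$, so $W^u(\beta)$ is dense. The same argument applies to $W^s(\beta)$. If $\beta=\gamma$ is periodic, (T3$'$) with $z=x$ creates a homoclinic orbit passing near $x$, and Lemma~\ref{franks} makes it transverse. By (R1), $x\in H(\gamma)$, and so $H(\gamma)=M$.

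For (R4), note that Lemma~\ref{franks} makes any long periodic orbit elementary by an arbitrarily small perturbation. So (T1), (T2) and (R1) settle every ergodic measure that is not carried by a zero.

Let $\sigma$ be a zero, assumed not isolated in the case of $\X$. We claim that some $z\in W^u(\sigma)\setminus\{\sigma\}$ lies in $\overline{W^s(\sigma)}$. In $\X_m$ this follows from (R3). In $\X$, there are segments with both ends tending to $\sigma$ that leave a fixed small ball. Their first exit points accumulate at some $z\in W^u(\sigma)$, and $z\in\overline{W^s(\sigma)}$ by (T4).

By (T3$'$), a small perturbation has a homoclinic loop of $\sigma$. By the Hartman--Grobman theorem, there are segments that follow this loop once, spend an arbitrarily long time near $\sigma$, and start and end arbitrarily close to the loop on the faces of a fixed flow box. Lemma~\ref{steer} closes them. The resulting periodic measures tend to $\delta_\sigma$. Making the orbits elementary and using (R1), we get $\delta_\sigma\in\mathcal P(V)$.
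\end{proof}

\section{Homoclinic classes containing zeros}\label{s5}

Proposition~\ref{escape} needs domination along all returns to $\gamma$. Near a zero, these returns might take directions that do not occur in the homoclinic class. We show that generically such directions do not destroy domination.

Let $\sigma$ be a hyperbolic saddle zero, and put $A=DV(\sigma)$. Denote its exponents by
\[
\alpha_1\le\dots\le\alpha_s<0<\alpha_{s+1}\le\dots\le\alpha_n,
\]
and its stable and unstable spaces by $E^s$ and $E^u$. Consider a splitting of $\N$ with $k=\dim E\ge1$ and $F\neq0$. Either $k<s$, or $\dim F=n-1-k<n-s$. Reversing time exchanges these two cases, so it suffices to treat the first.

\begin{lemma}\label{mixed}
Let $\Lambda\subset SM$ be a compact invariant set that meets $E^u$ and has a dominated splitting with $1\le k=\dim E<s$. Then $\alpha_k<\alpha_{k+1}$. Let $E^{ss}$ be the invariant subspace of $A$ corresponding to $\alpha_1,\dots,\alpha_k$. Then $\Lambda$ contains no vector $u+v$ with $0\ne u\in E^{ss}$ and $0\ne v\in E^u$.
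\end{lemma}

\begin{proof}
Order singular values increasingly. Over $S_\sigma M$, the map $\psi_t$ is a quotient of $e^{tA}$. By interlacing, its $j$-th singular value is at least that of $e^{tA}$, which is $e^{\alpha_jt+o(t)}$ as $t\to+\infty$.

Over $e\in\Lambda\cap E^u$ the space $E^s$ embeds in $\N_e$. So for $j\le s$ the $j$-th singular value of $\psi_t$ equals $e^{\alpha_jt+o(t)}$. Domination forces an exponential gap between the $k$-th and the $(k+1)$-th. Hence $\alpha_k<\alpha_{k+1}$.

Suppose that $e=u+v\in\Lambda$. The class $\xi=[u]=-[v]\in\N_e$ is nonzero. As $t\to+\infty$ it satisfies
\[
|\psi_t\xi|\le e^{\alpha_kt+o(t)},\qquad|\psi_{-t}\xi|\to0 .
\]
If $\xi\notin E$, domination gives $\|\psi_t|_E\|\le C|\psi_t\xi|$. Then $\psi_t$ has norm at most $e^{\alpha_kt+o(t)}$ on the $(k+1)$-dimensional space $E\oplus\R\xi$, which contradicts interlacing. If $\xi\in E$, domination gives $\|\psi_{-t}|_F\|\le C|\psi_{-t}\xi|$. Then $n-k$ singular values of $\psi_{-t}$ tend to zero. Only $n-s<n-k$ singular values of $e^{-tA}$ do so, and this again contradicts interlacing.
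\end{proof}

We call a vector $u+v$ as in the lemma \emph{mixed}.

\begin{proposition}\label{confine}
Let $V\in\X$ be generic, let $\gamma$ be a periodic orbit, and put $H=H(\gamma)$. Every dominated splitting over $\widetilde H$ extends to a dominated splitting over a compact invariant set that confines the returns to $\gamma$.
\end{proposition}

\begin{proof}
If $E=0$, take $SM$. Assume that $k=\dim E\ge1$. By (T4), segments whose ends tend to $\gamma$ lie in shrinking neighborhoods of $H$. So we only have to control their directions near the zeros in $H$.

Let $\sigma\in H$ be a zero, and assume $k<s$. Since $H$ has a dense orbit, it meets $W^u(\sigma)\setminus\{\sigma\}$. Thus $\widetilde H$ meets $E^u$, and Lemma~\ref{mixed} applies. The dense orbit and (T4) also give $\gamma\subset\overline{W^u(\sigma)}$. Let $W^{ss}$ be the strong stable manifold tangent to $E^{ss}$.

\emph{Step 1: $H\cap W^{ss}=\{\sigma\}$.}
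Suppose not. By (T3$'$) there is $V'$ arbitrarily close to $V$, equal to $V$ near $\gamma\cup\{\sigma\}$, with an orbit $O\subset W^u(\gamma)\cap W^{ss}$. We take $V'$ in the neighborhood given by (R2). We claim that there are fields $V_j\to V'$ and points $q_j\to\sigma$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The point $q_j$ is in the unstable manifold of the continuation of $\gamma$, and its backward orbit lies within $o(1)$ of $\overline O$.
\item The direction of $V_j(q_j)$ converges to a mixed vector $u+v$ with $|u|=|v|$.
\item The forward orbit of $q_j$ comes within $o(1)$ of $\gamma$.
\end{enumerate}

Fix a small $\rho>0$. Choose a flow box $B$ in the $\rho/2$-neighborhood of $\gamma$ that meets $\overline O$ in a single arc. By (R2), there are fields $Y$ arbitrarily close to $V'$ for which an orbit $\zeta\subset W^u(\sigma_Y)$ enters the open $\rho$-neighborhood of $\gamma$. We stop $\zeta$ just after it first does so, so that it avoids $B$. Entering this neighborhood is an open condition on $Y$. We may therefore assume that, in a fixed chart, $Y$ is linear near its zero $\sigma_Y$, with matrix $A_Y$.

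The strong stable manifold of $\sigma_Y$ contains an orbit $O_Y$ that is close to $O$ from $B$ onwards. Take $y_0\in O_Y$ and $z_0\in\zeta$ very close to $\sigma_Y$. With $\sigma_Y$ as the origin, the curves
\[
t\longmapsto e^{tA_Y}y_0+e^{(t-T)A_Y}z_0,\qquad0\le t\le T,
\]
are orbit segments of $Y$. Their ends tend to $y_0$ and $z_0$ as $T\to\infty$. Their velocity is the sum of a strong stable vector and an unstable vector, and at some point $q$ these two have equal length.

For large $T$, the forward orbit of $q$ follows $\zeta$ into the $\rho$-neighborhood of $\gamma$ without meeting $B$. Its backward orbit follows $O_Y$ to the exit face of $B$. The unstable manifold of $\gamma_Y$ contains a half-orbit close to the part of $O$ before $B$. Lemma~\ref{steer} joins these two orbits inside $B$, by a perturbation that tends to zero as $Y\to V'$ and $T\to\infty$. Letting $\rho\to0$ proves the claim.

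By (c), after passing to a subsequence, the forward orbits of the $q_j$ accumulate at a point $w\notin\gamma$ of the stable manifold of $\gamma$ for $V'$. The orbit of $w$ is disjoint from $\overline O=\gamma\cup O\cup\{\sigma\}$. Apply the uniform version of (T3) to $V'$ at $w$. By (a), for small $\delta$ and large $j$ the tube misses $q_j$, its backward orbit and the continuation of $\gamma$. Take $y^-=q_j$. Take $y^+$ in a local stable manifold of the continuation of $\gamma$ that misses the tube, on an orbit passing close to $w$.

We obtain fields arbitrarily close to $V'$ for which $q_j$ is homoclinic to the continuation of $\gamma$, with unchanged velocity at $q_j$. Lemma~\ref{franks} makes this homoclinic orbit transverse. Now let $V'\to V$. By (b) and (R1), the set $\widetilde H$ of $V$ contains a mixed vector. This contradicts Lemma~\ref{mixed}.

\emph{Step 2: the remaining directions.}
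Let $E^c$ be the $A$-invariant complement of $E^{ss}$. Let $x_j\to\sigma$ lie on segments whose ends tend to $\gamma$, and suppose that $e(x_j)\to e$. We show that $e\in E^c$.

If not, the points $x_j$ lie in a fixed cone $\{|x^{ss}|\ge c|x^c|\}$ in a chart at $\sigma$, because $V(x)=Ax+o(|x|)$. In a small ball, and for adapted norms, this cone is invariant and expanded in backward time. So the backward orbit of $x_j$ leaves the ball after a time tending to infinity. The exit points accumulate at a point $y\in H$ whose forward orbit stays in the ball and in the cone. Then $y\in W^{ss}\setminus\{\sigma\}$, contrary to Step~1.

Over the unit sphere of $E^c$, the images of $E^{ss}$ and $E^c$ in $\N$ form a splitting with dimensions $k$ and $n-1-k$. It is dominated because $\alpha_k<\alpha_{k+1}$.

Let $\Lambda$ be the union of $\widetilde H$ and these spheres, one for each zero in $H$. Then $\Lambda$ confines the returns to $\gamma$. The splittings on its finitely many parts have the same dimensions, so they agree on overlaps. Together they form a dominated splitting over $\Lambda$.
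\end{proof}

\section{Generic flows}\label{s6}

\begin{lemma}\label{equal}
Let $\gamma$ be a hyperbolic periodic orbit with $H=H(\gamma)\ne\gamma$. Let $E\oplus F$ be a dominated splitting over $\widetilde H$ with $\dim F\ge1$ minimal. There are periodic orbits $\gamma_j\subset H$ with
\[
\mu_{\gamma_j}\to\mu_\gamma,\qquad\chi_F(\gamma_j)\to\chi_F(\gamma),
\]
that have the following property. For every $\eta>0$ and all large $j$, there is a divergence-free field $W_j$, vanishing on $\gamma_j$, with $\|W_j\|_{C^1}\le\eta$. For $V+W_j$, the exponents of $\gamma_j$ in $E$ are unchanged, and those in $F$ all equal $\chi_F(\gamma_j)/\dim F$.
\end{lemma}

\begin{proof}
Let $x\in H$ have a dense orbit in $H$, and choose transverse homoclinic points $z_j\to x$. Apply the shadowing lemma to the hyperbolic set formed by $\gamma$ and the orbit of $z_j$. It gives a periodic orbit $\gamma_j\subset H$ that passes within $1/j$ of $z_j$ and spends an arbitrarily large proportion of its time arbitrarily near $\gamma$. So we may assume that $\mu_{\gamma_j}\to\mu_\gamma$ and that the periods tend to infinity.

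The number $\chi_F(\gamma_j)$ is the $\mu_{\gamma_j}$-average of $\log|\det\psi_1|_F|$. This function is bounded, and it is continuous away from the zeros. Hence $\chi_F(\gamma_j)\to\chi_F(\gamma)$.

Divide $\gamma_j$ into pieces of equal duration $\tau_j\ge1$, with $\tau_j\to1$, starting near $x$. Apply (T5) to the restrictions $A_i$ of $\psi_{\tau_j}$ to $F$. Suppose that the first alternative holds for infinitely many $j$, with the same $\ell$. Passing to the limit, we get a nontrivial dominated splitting of $F$ along the orbit of $x$. It extends to $\widetilde H$, which contradicts the minimality of $\dim F$.

So for large $j$ there are automorphisms $G_i$ of $F$, close to the identity, such that all eigenvalues of the product of the $A_iG_i$ have the same modulus. Multiplying each $G_i$ by a scalar close to one, we arrange that $\det G_i=1$. Extend $G_i$ by the identity on $E$. The angle between $E$ and $F$ is bounded below, so Lemma~\ref{franks} gives $W_j$.
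\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Part (i) follows from Lemma~\ref{neutral}.

For (ii), let $V$ be as in Proposition~\ref{gen}. We first show that
\begin{equation}\label{alt}
\text{every periodic orbit $\gamma$ is escaping or satisfies }\mu_\gamma\in\mathcal S(V).
\end{equation}
Suppose that $H(\gamma)=\gamma$. By (T4), $\widetilde\gamma$ confines the returns to $\gamma$. Either $\gamma$ is a sink, or Proposition~\ref{escape} applies with $F$ the unstable bundle.

Suppose that $H(\gamma)\ne\gamma$, and take $E\oplus F$ as in Lemma~\ref{equal}. If $\chi_F(\gamma)>0$, then $\gamma$ is escaping by Propositions~\ref{confine} and~\ref{escape}. Let $\chi_F(\gamma)\le0$. By domination, the exponents of $\gamma_j$ in $E$ are smaller than $\chi_F(\gamma_j)/\dim F$. Hence all exponents of $\gamma_j$ for $V+W_j$ are at most $o(1)$. A second use of Lemma~\ref{franks}, with $G_i=e^{-\eta}\mathrm{id}$, turns $\gamma_j$ into a sink for large $j$. So $\mu_\gamma$ is a limit of measures on sinks of fields tending to $V$. By (R1), $\mu_\gamma\in\mathcal S(V)$. This proves \eqref{alt}.

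Now let $\os(a)<\omega(a)-\eta$. The maximum in \eqref{omega} is attained at an ergodic measure. By (R4) there is a periodic orbit or an isolated zero $\beta$ with $\mu_\beta(a)>\omega(a)-\eta$. Then $\mu_\beta\notin\mathcal S(V)$. By \eqref{alt} and Lemma~\ref{isol}, $\beta$ is escaping. Lemma~\ref{gap} gives a potential within $3\eta$ of $a$ for which $p<\omega$. This proves density. Openness follows from the continuity of $p$ and $\omega$.

If $n=2$, a generic field is Morse--Smale \cite{PdM}. Its ergodic measures lie on critical elements, its zeros are isolated, and $\widetilde\gamma$ confines the returns to each periodic orbit $\gamma$. Each critical element is therefore a sink or is escaping, and the previous paragraph applies.

By (i) and (ii), the conditions $p=\omega$ and $\os=\omega$ are equivalent outside a nowhere dense set of potentials. Theorem~\ref{A} gives the final assertion.
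\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\mathcal R_0\subset\X_m$ be the generic set given by Proposition~\ref{gen}.

(i) Let $V\in\mathcal R_0$ be dominated. The splitting extends to $\widetilde M$. A zero $\sigma$ would be a hyperbolic saddle. Since $DV(\sigma)$ is invertible, $\widetilde M$ would contain all of $S_\sigma M$. This contradicts Lemma~\ref{mixed}, applied to $V$ or to $-V$. So $V$ has no zeros.

The exponents of any periodic orbit $\gamma$ sum to zero, and those in $F$ exceed those in $E$. Hence $\chi_F(\gamma)>0$. By Proposition~\ref{escape} with $\Lambda=\widetilde M$, every periodic orbit is escaping. By (R4) and Lemma~\ref{gap}, the open set $\{p<\omega\}$ is dense.

(ii) We now display the dependence on $V$. For $a$ in a countable dense subset of $C(M)$ and for $j\ge1$, put
\[
\mathcal O_{a,j}=\Bigl\{V\in\X_m:\ \tfrac1t\log Z_t(a,V)>\omega(a,V)-\tfrac1j\ \text{ for some }t>j\Bigr\}.
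\]
By \eqref{omega}, $\omega(a,\cdot)$ is upper semicontinuous, so $\mathcal O_{a,j}$ is open.

We claim that every $V\in\mathcal R_0$ that is not dominated lies in $\overline{\mathcal O_{a,j}}$. By (R4), there is a periodic orbit $\gamma$ with $\mu_\gamma(a)>\omega(a,V)-1/(2j)$. If $\gamma$ is not hyperbolic, it is elliptic and its exponents vanish. If it is hyperbolic, then $H(\gamma)=M$ by (R3), and Lemma~\ref{equal} applies with $E=0$ and $\chi_F=0$.

In both cases there are $V'\in\X_m$ arbitrarily close to $V$ with a periodic orbit $\gamma'$ whose exponents vanish and for which $\mu_{\gamma'}(a)>\omega(a,V)-1/(2j)$. Lemma~\ref{neutral} and upper semicontinuity give $p(a,V')>\omega(a,V')-1/j$. Thus $V'\in\mathcal O_{a,j}$, and the claim follows.

Remove from $\mathcal R_0$ the nowhere dense boundaries of all the sets $\mathcal O_{a,j}$. Every remaining field that is not dominated lies in every $\mathcal O_{a,j}$. For such a field, $p=\omega$ on a dense set of potentials, and hence on all of $C(M)$.

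In both parts, the statements about principal eigenvalues follow from Theorem~\ref{A}.
\end{proof}

\section{Applications}\label{s7}

\subsection{Uniquely ergodic and isometric flows}

\begin{corollary}
Suppose that the flow is uniquely ergodic or consists of isometries. Then $p=\omega$ on $C(M)$, and $\varepsilon_c(a)=0$ for generic $a$.
\end{corollary}

\begin{proof}
In the first case, $S_ta/t\to\omega(a)$ uniformly. In the second, choose $x$ with $S_ta(x)/t\to\omega(a)$. For each $\eta>0$, we have $|S_ta-S_ta(x)|\le\eta t$ on a fixed ball about $x$. In both cases $p(a)=\omega(a)$, and Theorem~\ref{A} applies.
\end{proof}

So for generic potentials, the additional hypotheses in Theorems~2 and~3 of \cite{LZZ} are not needed. The examples in \cite[Section 5.2]{LZZ} have $p=\omega$ and $\varepsilon_c>0$. Genericity of $a$ therefore cannot be dropped from the last assertion of Theorem~\ref{A}.

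\subsection{Incompressible flows and topology}

\begin{corollary}
For generic $V\in\X_m$ with $n=3$, alternative \textup{(i)} of Theorem~\ref{C} holds if and only if $V$ is Anosov. Alternative \textup{(ii)} holds for generic $V\in\X_m$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $n\ge3$ and the Euler characteristic of $M$ is nonzero;
\item $n=3$ and $\pi_1(M)$ has subexponential growth, for instance $M=S^3$ or $M=\mathbb T^3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Anosov fields are dominated. Conversely, let $n=3$ and let $V$ be dominated and without zeros. The quantity $|\det\psi_t(x)|=|V(x)|/|V(\Phi_tx)|$ is bounded above and below. So the line $E$ is uniformly contracted and the line $F$ is uniformly expanded. A flow without zeros whose linear Poincar\'e flow is hyperbolic is Anosov \cite{Doe}.

In case (a), every field has a zero. In case (b), $M$ carries no Anosov flow \cite{PT}.
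\end{proof}

\subsection{Anosov flows}

For Anosov flows, Theorem~\ref{A} and the classical thermodynamic formalism decide the question for every H\"older potential.

\begin{corollary}
Let $V$ be a transitive $C^2$ Anosov field and let $a$ be H\"older continuous. Then $\varepsilon_c(a)=0$ if and only if $a=c+Vu$ for a constant $c$ and a continuous function $u$.
\end{corollary}

\begin{proof}
If $a=c+Vu$, then $\omega(a)=c$ and $e^{-ct}Z_t(a)$ is bounded below. So $I(a)=\infty$ and $\varepsilon_c(a)=0$.

Conversely, let $\varepsilon_c(a)=0$. Then $p(a)=\omega(a)$ by Theorem~\ref{A}. Let $\varphi$ be the infinitesimal rate of volume expansion in the unstable bundle, and let $P$ denote topological pressure. By \cite{BR}, $P(-\varphi)=0$, and the volume lemma gives $p(a)\le P(a-\varphi)$. The equilibrium state $\mu$ of $a-\varphi$, with entropy $h(\mu)$, then satisfies
\[
\omega(a)\le h(\mu)-\mu(\varphi)+\mu(a)\le\mu(a)\le\omega(a).
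\]
Hence $\mu$ is also the equilibrium state of $-\varphi$. H\"older functions with the same equilibrium state differ by a constant plus a coboundary \cite[Chapter 7]{FH}.
\end{proof}

\section{Conclusion}

For a generic continuous potential, a principal eigenvalue exists at all couplings exactly when the volume pressure equals the maximal invariant average. This holds for every flow. For a generic flow, the equality is decided by the sinks. For a generic incompressible flow, it is decided by the existence of a dominated splitting. When the equality fails, weak coupling gives no principal eigenvalue for any nearby potential, and the spectral bound overestimates the growth of the total population.

The topologies matter in these statements. For smooth potentials, the results give open sets of nonexistence and density of existence in the uniform norm. They do not describe potentials that are generic in a H\"older or smooth topology, or fields that are generic in $C^r$ with $r\ge2$. We leave those questions open.

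\begin{thebibliography}{99}\small

\bibitem{Arn} M.-C. Arnaud, Le ``closing lemma'' en topologie $C^1$, \emph{M\'em. Soc. Math. Fr.} \textbf{74} (1998).

\bibitem{Bes} M. Bessa, A generic incompressible flow is topological mixing, \emph{C. R. Math. Acad. Sci. Paris} \textbf{346} (2008), 1169--1174.

\bibitem{BV} J. Bochi and M. Viana, The Lyapunov exponents of generic volume-preserving and symplectic maps, \emph{Ann. of Math.} \textbf{161} (2005), 1423--1485.

\bibitem{BDP} C. Bonatti, L. J. D\'iaz and E. R. Pujals, A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources, \emph{Ann. of Math.} \textbf{158} (2003), 355--418.

\bibitem{BDV} C. Bonatti, L. J. D\'iaz and M. Viana, \emph{Dynamics Beyond Uniform Hyperbolicity}, Springer, 2005.

\bibitem{BGV} C. Bonatti, N. Gourmelon and T. Vivier, Perturbations of the derivative along periodic orbits, \emph{Ergodic Theory Dynam. Systems} \textbf{26} (2006), 1307--1337.

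\bibitem{BR} R. Bowen and D. Ruelle, The ergodic theory of Axiom A flows, \emph{Invent. Math.} \textbf{29} (1975), 181--202.

\bibitem{CMP} C. M. Carballo, C. A. Morales and M. J. Pacifico, Homoclinic classes for generic $C^1$ vector fields, \emph{Ergodic Theory Dynam. Systems} \textbf{23} (2003), 403--415.

\bibitem{CCE} E. Catsigeras, M. Cerminara and H. Enrich, The Pesin entropy formula for $C^1$ diffeomorphisms with dominated splitting, \emph{Ergodic Theory Dynam. Systems} \textbf{35} (2015), 737--761.

\bibitem{Cov} J. Coville, On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators, \emph{J. Differential Equations} \textbf{249} (2010), 2921--2953.

\bibitem{CH} J. Coville and F. Hamel, On generalized principal eigenvalues of nonlocal operators with a drift, \emph{Nonlinear Anal.} \textbf{193} (2020), 111569.

\bibitem{Doe} C. I. Doering, Persistently transitive vector fields on three-dimensional manifolds, in \emph{Dynamical Systems and Bifurcation Theory}, Pitman Res. Notes Math. Ser. 160, 1987, 59--89.

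\bibitem{DGL} A. Ducrot, Q. Griette and X. Liang, On advective nonlocal operators: multiplicity of principal eigenpairs, arXiv:2608.06095.

\bibitem{FH} T. Fisher and B. Hasselblatt, \emph{Hyperbolic Flows}, European Mathematical Society, 2019.

\bibitem{GY} S. Gan and D. Yang, Morse--Smale systems and horseshoes for three dimensional singular flows, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{51} (2018), 39--112.

\bibitem{Hay} S. Hayashi, Connecting invariant manifolds and the solution of the $C^1$ stability and $\Omega$-stability conjectures for flows, \emph{Ann. of Math.} \textbf{145} (1997), 81--137.

\bibitem{Jen} O. Jenkinson, Ergodic optimization in dynamical systems, \emph{Ergodic Theory Dynam. Systems} \textbf{39} (2019), 2593--2618.

\bibitem{Kif} Y. Kifer, Principal eigenvalues, topological pressure, and stochastic stability of equilibrium states, \emph{Israel J. Math.} \textbf{70} (1990), 1--47.

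\bibitem{LGW} M. Li, S. Gan and L. Wen, Robustly transitive singular sets via approach of an extended linear Poincar\'e flow, \emph{Discrete Contin. Dyn. Syst.} \textbf{13} (2005), 239--269.

\bibitem{LZZ} X. Liang, L. Zhang and N. Zhang, Principal eigenvalues for transport-nonlocal operators on compact manifolds: ergodic averages and quotient reduction, arXiv:2611.29159.

\bibitem{Man} R. Ma\~n\'e, An ergodic closing lemma, \emph{Ann. of Math.} \textbf{116} (1982), 503--540.

\bibitem{PdM} J. Palis and W. de Melo, \emph{Geometric Theory of Dynamical Systems}, Springer, 1982.

\bibitem{PT} J. F. Plante and W. P. Thurston, Anosov flows and the fundamental group, \emph{Topology} \textbf{11} (1972), 147--150.

\bibitem{RS} N. Rawal and W. Shen, Criteria for the existence and lower bounds of principal eigenvalues of time periodic nonlocal dispersal operators and applications, \emph{J. Dynam. Differential Equations} \textbf{24} (2012), 927--954.

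\bibitem{Rob} R. C. Robinson, Generic properties of conservative systems, \emph{Amer. J. Math.} \textbf{92} (1970), 562--603.

\bibitem{SZ} W. Shen and A. Zhang, Spreading speeds for monostable equations with nonlocal dispersal in space periodic habitats, \emph{J. Differential Equations} \textbf{249} (2010), 747--795.

\bibitem{SGW} Y. Shi, S. Gan and L. Wen, On the singular-hyperbolicity of star flows, \emph{J. Mod. Dyn.} \textbf{8} (2014), 191--219.

\bibitem{TZ} H. Tong and T. Zhou, Generalized principal eigenvalues for nonlocal operators with drift, arXiv:2611.06316.

\bibitem{Viv} T. Vivier, Projective hyperbolicity and fixed points, \emph{Ergodic Theory Dynam. Systems} \textbf{26} (2006), 923--936.

\bibitem{Vo} H.-H. Vo, Principal eigenvalues of nonlocal operators with advection: sharp scaling limits and spectral phase transitions, arXiv:2609.02416.

\bibitem{WZ} M. Wang and L. Zhang, Approximation of the generalized principal eigenvalue of cooperative nonlocal dispersal systems and applications, \emph{J. Math. Pures Appl.} \textbf{206} (2026), 103835.

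\bibitem{Wen96} L. Wen, On the $C^1$ stability conjecture for flows, \emph{J. Differential Equations} \textbf{129} (1996), 334--357.

\bibitem{Wen02} L. Wen, A uniform $C^1$ connecting lemma, \emph{Discrete Contin. Dyn. Syst.} \textbf{8} (2002), 257--265.

\bibitem{WX} L. Wen and Z. Xia, $C^1$ connecting lemmas, \emph{Trans. Amer. Math. Soc.} \textbf{352} (2000), 5213--5230.

\bibitem{WW} X. Wen and L. Wen, A rescaled expansiveness for flows, \emph{Trans. Amer. Math. Soc.} \textbf{371} (2019), 3179--3207.

\bibitem{You} L.-S. Young, Large deviations in dynamical systems, \emph{Trans. Amer. Math. Soc.} \textbf{318} (1990), 525--543.

\end{thebibliography}
\end{document}
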